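\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\newcommand{\MM}{\mathcal M}
\newcommand{\BB}{\mathbb B}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\epsilon}
\newcommand{\N}{\nabla}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Pointwise concentration-collapse]{A pointwise concentration-collapse decomposition for $L^2$ flow singularities}
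\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At a singular point of the $L^2$ curvature flow on a closed four-manifold, we bound the volume ratio at that point by a universal multiple of the energy which concentrates there. This strengthens the concentration-collapse decomposition of Streets. The energy threshold becomes linear in the collapsing parameter and independent of the total energy. If it is not reached at a finite time singularity, then the point itself is collapsed at all late times, and so are all small parabolic balls around it. In dimension three we obtain a rate of collapse. The proofs rest on a pseudolocality theorem which is uniform under collapse.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

For a metric $g$ on a closed connected manifold $M^n$ let
\[
\FF(g)=\int_M|\Rm|^2\,dV .
\]
The \emph{$L^2$ flow} is the equation $\partial_tg=-\grad\FF$. The energy is scale invariant when $n=4$, and Struwe's work on the Yang--Mills flow \cite{Struwe} suggests that singularities should then be caused by concentration of energy. The obstacle is that the metric may collapse (see \cite{S1}).

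Let $\sigma_3(x)$ be the radius on which the curvature and three of its derivatives are bounded around $x$, let $\nu_3(x)$ be the volume ratio at that radius, and let $\TT_\mu=\{\nu_3\le\mu\}$ be the thin set. Precise definitions are in \S\ref{prelim}. Streets \cite[Theorem 1.1]{S2} proved that, given $E,\mu>0$, there is $\eps(E,\mu)>0$ with the following property. If $n=4$, $\FF(g_0)\le E$, and the curvature at $x$ is unbounded as $t\to T$, then either energy $\eps$ concentrates at $x$, or
\begin{equation}\label{old}
\liminf_{t\to T}\dist_{g_t}(x,\TT_\mu(g_t))=0 .
\end{equation}
For $n=3$ and $T<\infty$ he proved that \eqref{old} always holds \cite[Theorem 1.6]{S2}. We know of no later improvement of these statements in the literature. Recent applications of the flow, such as \cite{Lai}, work with a Sobolev bound. For the Calabi flow on surfaces, which is also treated in \cite{S2}, finite time singularities have now been excluded \cite{CLWZ}.

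\subsection{Statement of singularity decomposition}

Condition \eqref{old} says that at some times, some points near $x$ are thin. It gives no information about $x$ itself. Our main theorem does.

\begin{thm}\label{main}
There is a universal constant $c>0$ with the following property. Let $(M^4,g_t)$, $t\in[0,T)$, $T\le\infty$, be a solution to the $L^2$ flow, and suppose $\limsup_{t\to T}|\Rm|(x,t)=\infty$. Then for every $\mu>0$ at least one of the following holds.
\begin{enumerate}
\item For all $r>0$, $\displaystyle\limsup_{t\to T}\int_{B_r(x,t)}|\Rm|^2\ge c\mu$.
\item One has $x\in\TT_\mu(g_t)$ whenever $|\Rm|(x,t)$ is sufficiently large. If $T<\infty$, then $x\in\TT_\mu(g_t)$ for all $t$ sufficiently close to $T$, and
\[
\int_{T-r^4}^T\Vol B_r(x,t)\,dt\le\mu r^8\qquad\text{for all sufficiently small }r .
\]
\end{enumerate}
\end{thm}

Thus $\eps(E,\mu)$ is replaced by $c\mu$, and thin points near $x$ are replaced by $x$. For $T<\infty$, a sequence of times is replaced by all late times, and the collapse is also seen at every small parabolic scale, with no reference to the curvature radius. Since the dependence on $\mu$ is linear, the parameter can be eliminated.

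\begin{cor}\label{cor}
In the setting of Theorem \ref{main} let $T<\infty$, and set
\[
\Theta(x)=\lim_{r\to0}\limsup_{t\to T}\int_{B_r(x,t)}|\Rm|^2 .
\]
Then, for a universal constant $C$,
\[
\limsup_{t\to T}\nu_3(x,t)\le C\Theta(x),\qquad
\limsup_{r\to0}\frac1{r^8}\int_{T-r^4}^T\Vol B_r(x,t)\,dt\le C\Theta(x).
\]
\end{cor}

As explained in \cite[\S6.2]{S2}, concentration along a sequence of times does not bound the number of thick singular points, because the sequence depends on the point. For small energy we overcome this.

\begin{thm}\label{count}
There are universal constants $\eps_*,c>0$ with the following property. Let $(M^4,g_t)$, $t\in[0,T)$, $T<\infty$, be a solution with $\FF(g_0)\le\eps_*$. Let $t_i\to T$ be any sequence with $(T-t_i)\|\grad\FF(g_{t_i})\|_{L^2}^2\to0$. Then, at every point $x$ where the curvature is unbounded,
\[
\liminf_{i\to\infty}\Big(\int_{B_r(x,t_i)}|\Rm|^2-c\,\nu_3(x,t_i)\Big)\ge0\qquad\text{for all }r>0 .
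\]
In particular, at most $\FF(g_0)/(c\mu)$ such points can remain outside $\TT_\mu(g_t)$ and a definite distance apart as $t\to T$.
\end{thm}

In dimension three we obtain a rate of collapse, valid at every late time.

\begin{thm}\label{three}
Let $(M^3,g_t)$, $t\in[0,T)$, $T<\infty$, be a solution to the $L^2$ flow, and suppose $\limsup_{t\to T}|\Rm|(x,t)=\infty$. For $t\ge2T/3$ put $\rho=\min\{\sigma_3(x,t),(T-t)^{1/4}\}$. Then, for a universal constant $C$,
\[
\nu_3(x,t)\le C\FF(g_0)\rho,\qquad \Vol B_R(x,t)\le C\FF(g_0)R^4\quad\text{for all }R\ge\rho .
\]
\end{thm}

\begin{rmk}
We do not decide whether collapse can occur in finite time, so the conjecture of \cite{S1} on long time existence in dimension three is not settled here. Nor do we replace the $\limsup$ in Theorem \ref{main}(1) by a $\liminf$.
\end{rmk}

\subsection{Statement of the smoothing result}

The main ingredient is a local estimate in the spirit of Perelman's pseudolocality theorem \cite{Perelman}. The smoothing theorem \cite[Theorem 1.8]{S2} assumes small total energy and a lower volume bound for all small balls. Here the volume of only one ball enters.

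\begin{thm}\label{pseudo}
There are universal constants $\eps,A>0$ with the following property. Let $(M^n,g_t)$, $n\in\{3,4\}$, $t\in[0,T)$, be a solution to the $L^2$ flow. Let $2r^4\le t_0<T$ and $I=[t_0-2r^4,t_0+r^4]\cap[0,T)$. Suppose that $|\Rm|\le r^{-2}$ on $B_r(x,t_0)$ at time $t_0$, and
\begin{equation}\label{small}
\sup_{t\in I}\int_{B_{Ar}(x,t)}|\Rm|^2+\int_I\int_{B_{Ar}(x,t)}|\grad\FF|^2\le\eps\,\frac{\Vol B_r(x,t_0)}{r^4}.
\end{equation}
Then $\sigma_3(x,t)\ge2r$ for all $t\in I$ with $t\ge t_0$, and the parabolic curvature radius satisfies $\bar\sigma_3(x,t_0)>r$.
\end{thm}

\begin{rmk}
The linear dependence on volume in \eqref{small} is optimal. For a product solution on $S^3\times S^1$ the radius $a$ of the sphere satisfies $a^4=a_0^4+4t$, whatever the initial length $\ell$ of the circle. Take $a_0=t_0=1$ and $r=\sigma_3(x,1)$, so that $r^4=5/12$. The conclusion fails, while the left side of \eqref{small} and the volume of the ball are both comparable to $\ell$ as $\ell\to0$.
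\end{rmk}

\subsection{Further tools required for Theorem \ref{main}}

At most times the metric is close to critical, and at such times we use the following result. An $\eps$-regularity theorem for almost critical metrics was proposed, for another purpose, in \cite[Remark 1.9]{S2}.

\begin{thm}\label{er}
Given $K\ge1$ there are $\eps,A>0$ with the following property. If a closed manifold $(M^4,g)$ satisfies
\[
\int_{B_{Ar}(p)}\big(|\Rm|^2+r^4|\grad\FF|^2\big)\le\eps\,\frac{\Vol B_r(p)}{r^4},
\]
then there is an immersion $\Phi$ of the Euclidean ball $\BB_{Kr}$ into $M$ with $\Phi(0)=p$ and $\frac12g_E\le\Phi^*g\le2g_E$.
\end{thm}

For critical metrics, estimates of this kind are known under a Sobolev bound or a lower volume bound on all balls (Tian--Viaclovsky \cite{TV1,TV2}), and under a lower Ricci bound (see Cheeger--Tian \cite{CT} and Weber \cite{Weber}). Without such hypotheses one must exclude a slow loss of volume ratio over many scales. We do this with the integral Laplacian comparison of Petersen--Wei \cite{PW}, applied to the distance from the set where curvature is concentrated. Its errors are absorbed wherever the comparison is strict. The remaining regions are conical necks, on which the volume ratio is fixed by a covering degree. Treating necks separately is an idea from \cite{AC,TV1,JN}, and the use of immersed charts comes from \cite{PWY}.

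The paper is organized as follows. Section \ref{prelim} collects notation and preliminary lemmas. The volume estimate is proved in \S\ref{volsec}, Theorem \ref{er} in \S\ref{ersec}, and Theorem \ref{pseudo} in \S\ref{smoothsec}. The remaining theorems are deduced in \S\ref{ttsec}.

\section{Preliminaries}\label{prelim}

\subsection{Definitions and notation}

Positive constants $c,C$ are universal unless stated otherwise, and $a\approx b$ means $ca\le b\le Ca$. Balls are open, and $\BB_r\subset\mathbb R^4$ carries the Euclidean metric $g_E$. Following \cite{S2}, put
\[
f_k=\sum_{j=0}^k|\N^j\Rm|^{\frac2{2+j}},\qquad P_r(x,t)=\{(y,s):t-r^4\le s\le t,\ y\in B_r(x,s)\}.
\]
Let $\sigma_3(x,t)$ be the supremum of the $r$ such that $f_3(\cdot,t)\le r^{-2}$ on $B_r(x,t)$. Let $\bar\sigma_3(x,t)$ be the supremum of the $r\le t^{1/4}$ such that $f_3\le r^{-2}$ on $P_r(x,t)$. Set $\nu_3=\sigma_3^{-n}\Vol B_{\sigma_3}$. In dimension four we write
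\[
\VV(x,r)=r^{-4}\Vol B_r(x),
\]
or $\VV(x,t,r)$ for the metric $g_t$.

\subsection{Riemannian geometry lemmas}

\begin{defn}
An \emph{immersed ball} of radius $r$ at $y\in M^4$ is a smooth map $\Phi:\BB_r\to M$ with $\Phi(0)=y$ and $\frac14g_E\le\Phi^*g\le4g_E$.
\end{defn}

A path of length $\ell$ starting at $\Phi(z)$ has a unique lift starting at $z$, provided $|z|+2\ell<r$. We pull functions back by $\Phi$ without changing notation. If $|\Rm|\le r^{-2}$ on $B_r(y)$, the exponential map is an immersed ball of radius $r$. The next lemma is a version of the loop counting in \cite[\S4]{CGT}.

\begin{lemma}\label{sheets}
Let $\Phi$ be an immersed ball of radius $r$ at $y$, and let $0<b\le a\le r/10$.
\begin{enumerate}
\item On $\BB_a$ the map $\Phi$ is at most $C/\VV(y,a)$-to-one, so that $\VV(y,a)\le C$. Each point of $B_a(y)$ has at least $c/\VV(y,a)$ preimages in $\BB_{7a}$.
\item $\VV(y,b)\ge c\min\{1,(a/b)^{1/2}\VV(y,a)\}$. In particular $\VV(y,b)\ge c\VV(y,a)$.
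\end{enumerate}
\end{lemma}

\begin{proof}
Let $n_a(q)$ be the number of preimages of $q$ in $\BB_a$. Path lifting gives $n_a(q)\le n_{7a}(q')$ for all $q\in M$ and $q'\in B_a(y)$. Integrating in $q'$ gives $\max n_a\le C/\VV(y,a)$. Since $\Phi(\BB_{a/2})\subset B_a(y)$, also $\max n_a\ge c/\VV(y,a)$. This proves (1) and the last assertion of (2), and shows that $n_a(y)\approx1/\VV(y,a)$.

For the rest of (2) we may therefore assume $a\le cr$. Each $z\in\Phi^{-1}(y)\cap\BB_{r/2}$ determines by lifting a map $\gamma:\BB_{r/8}\to\BB_r$ with $\Phi\circ\gamma=\Phi$ and $\gamma(0)=z$. It is a local isometry of $\Phi^*g$, and it has no fixed point unless it is the identity. Let $\Gamma_b$ be the set of those $\gamma$ which move the origin a $\Phi^*g$-distance at most $b$. Then $\#\Gamma_b\approx1/\VV(y,b)$, the set $\Gamma_b$ is closed under inversion, and $\Gamma_b\Gamma_{b'}\subset\Gamma_{b+b'}$. It suffices to show that $\#\Gamma_b>1$ implies $\#\Gamma_{4b}\ge2\,\#\Gamma_b$.

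If there is $\gamma\in\Gamma_{3b}\setminus\Gamma_{2b}$, then $\gamma\Gamma_b\subset\Gamma_{4b}\setminus\Gamma_b$ and we are done. Otherwise $\Gamma_b$ generates a nontrivial finite group inside $\Gamma_{2b}$. Choose a subgroup $\mathbb Z_p$. It acts freely on the sets $V_j=\mathbb Z_p\cdot\BB_{10^{j+1}b}$, $0\le j\le5$, and $V_j\subset\BB_{10^{j+2}b}\subset V_{j+1}$. Each inclusion is null-homotopic, so induction over skeleta gives an equivariant map from $S^5$, with a free action, to the four-manifold $V_5$. This contradicts Dold's theorem \cite{Dold} that no $4$-connected $\mathbb Z_p$-space maps equivariantly to a free four-dimensional one.
\end{proof}

\begin{lemma}\label{harm}
There is a universal $a>0$ with the following property. If smooth metrics $g_i$ on $\BB_1$ satisfy $\frac14g_E\le g_i\le4g_E$ and $\|\Rm\|_{L^4}\to0$, then there are embeddings $\varphi_i:\BB_a\to\BB_1$ fixing the origin with $\varphi_i^*g_i\to g_E$ in $W^{1,8}$.
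\end{lemma}

\begin{proof}
An $L^p$ curvature bound with $p>n/2$ and a lower volume ratio bound for all small balls give an interior lower bound for the $W^{2,p}$ harmonic radius (\cite{Anderson}, \cite{Yang}, \cite[\S5]{Petersen}). In harmonic coordinates every subsequence therefore subconverges, weakly in $W^{2,4}$ and strongly in $W^{1,8}$, to a flat metric. Pass to normal coordinates for the limit.
\end{proof}

Let $f$ be a local isometry between two metrics which are $W^{1,8}$-close to $g_E$. It is bi-Lipschitz on small balls, and
\begin{equation}\label{rigid}
\partial^2f=\Gamma*\partial f+(\Gamma'\circ f)*\partial f*\partial f ,
\end{equation}
where $\Gamma,\Gamma'$ are the Christoffel symbols. Hence on compact connected sets $f$ is close in $W^{2,8}$, and so in $C^1$, to a Euclidean motion.

\begin{defn}
Given a sequence $(M_i^4,g_i)$, a \emph{development} over an open set $U\subset\mathbb R^4$ is a sequence of smooth maps $\Psi_i$ into $M_i$, defined on any given compact subset of $U$ for large $i$, with $\Psi_i^*g_i\to g_E$ in $W^{1,8}_{\rm loc}(U)$. Two developments \emph{agree} at $z$ if $\Psi_i=\Psi_i'\circ f_i$ on a neighborhood of $z$, with $f_i\to{\rm id}$ uniformly. Continuation along a path is defined by finite chains of balls, as for analytic functions.
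\end{defn}

\begin{lemma}\label{develop}
Let $\Omega\subset\mathbb R^4$ be a closed ball or a closed round annulus. There is $\ell(\Omega)$ such that any development near $z\in\Omega$ which continues along all paths in $\Omega$ of length at most $\ell$ agrees at $z$ with a development over a neighborhood of $\Omega$.
\end{lemma}

\begin{proof}
Let $\Psi,\Psi'$ be developments over a connected open set $W$ which agree at one point, and continue $f_i$ by path lifting. By \eqref{rigid}, along any fixed compact family of paths in $W$ the continuation stays close to the identity, so it exists for large $i$. Thus $\Psi$ and $\Psi'$ agree throughout $W$. If $W$ is simply connected, then $f_i$ is moreover single valued on any given compact subset for large $i$.

Continuation is therefore unique and the monodromy argument applies. The set $\Omega$ is simply connected, and the homotopies needed involve only paths of bounded length. We obtain a cover of $\Omega$ by balls carrying developments which agree on overlaps.

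To patch these, suppose that $\Psi$ over $U$ and $\Psi'$ over $U'$ agree on $U\cap U'$, and that this set is connected and simply connected. Let $\{\zeta,1-\zeta\}$ be a partition of unity subordinate to $\{U,U'\}$. The maps $\Psi_i'\circ(\zeta f_i+(1-\zeta){\rm id})$ on $U\cap U'$, extended by $\Psi_i$ and $\Psi_i'$, form a development over $U\cup U'$ which agrees with both. A finely subdivided cube can be assembled by such steps, joining small cubes into rows, rows into layers, and so on. The same holds for its diffeomorphic images, which settles the case of a ball. An annulus is covered by two such sets whose intersection is homotopy equivalent to $S^2$, so one more step finishes the proof.
\end{proof}

\subsection{$L^2$ flow background}

We will use the identities
\begin{equation}\label{grad}
\grad\FF=-4\Delta\Rc+2\N^2\scal+\Rm*\Rm,\qquad \frac d{dt}\FF(g_t)=-\int_M|\grad\FF|^2,
\end{equation}
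and two results of Streets.

\begin{lemma}[{\cite[Theorem 1.23]{S2}}]\label{shi}
If a solution satisfies $f_2\le r^{-2}$ on $P_r(x,t)$, then $|\N^m\Rm|(x,t)\le C_mr^{-2-m}$ for all $m$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 1.24]{S2}}]\label{critical}
Suppose $\grad\FF=0$ on a relatively compact ball $B_1(p)$ in an open four-manifold, and the Sobolev constant of the ball is at most $C_S$. If $\|\Rm\|_{L^2(B_1(p))}\le\eps(m,C_S)$, then $|\N^m\Rm|(p)\le C(m,C_S)\|\Rm\|_{L^2(B_1(p))}$.
\end{lemma}

\section{A volume estimate}\label{volsec}

In this section $(M^4,g)$ is closed and not flat. Let $h(y)$ be the supremum of the radii $r$ of immersed balls at $y$ with $r^4\int_{\BB_r}|\Rm|^4dx\le1$. This function is positive and finite, and it is $2$-Lipschitz by path lifting. Put
\[
v(y)=\VV(y,h(y)/20),\qquad \lambda=h^4|\Rm|^4\,dV .
\]

\begin{thm}\label{vol}
There are universal $A,C$ such that $\Vol B_r(p)\le Cr^4\lambda(B_{Ar}(p))$ whenever $r\ge h(p)$.
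\end{thm}

\subsection{Distance from the curved set}

Take an immersed ball at $y$ of radius $h/2$, where $h=h(y)$. By Lemma \ref{sheets},
\[
h^4\int_{\BB_{h/20}}|\Rm|^4\le C\lambda(B_{h/10}(y))/v(y).
\]
Suppose the right side tends to zero along a sequence $(M_i,g_i,y_i)$ in which $h(y_i)$ is bounded above and away from zero. Lemma \ref{harm} then gives a development over a ball of fixed radius, sending the center to $y_i$. It has image in $B_{h/10}(y_i)$, it is at most $C/v(y_i)$-to-one, and the $L^4$ norm of its curvature tends to zero. We call it \emph{standard}. If $y_i=\Psi_i(z)$ for some development $\Psi$, then by \eqref{rigid} the standard development, composed with suitable Euclidean motions, agrees with $\Psi$ at $z$. Thus $\Psi$ continues a fixed distance beyond $z$.

Let $Z=\{z:\lambda(B_{h(z)/10}(z))\ge\delta v(z)\}$, where $\delta$ is fixed by the next lemma.

\begin{lemma}
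There are universal $\delta,L_0>0$ such that every ball $B_{L_0h(y)}(y)$ contains a point of $Z$ or a point where $h<h(y)/2$.
\end{lemma}

\begin{proof}
Let $L_0=\ell(\overline{\BB_3})+1$, and take counterexamples with $\delta_i\to0$ and $h(y_i)=1$. The standard development at $y_i$ continues by standard developments along all paths of length at most $L_0-1$. Lemma \ref{develop} gives a development over $\BB_3$. The $L^4$ norm of its curvature tends to zero, and the $y_i$ are the images of points tending to the origin. So $h(y_i)\ge2$ for large $i$, a contradiction.
\end{proof}

By iteration, every $y$ lies within distance $2L_0h(y)$ of $Z$. Choose a finite set $Z'\subset Z$ such that each $z\in Z$ is within $h(z)$ of $Z'$, and define
\[
d(y)=\min_{z\in Z'}\big(\dist(y,z)+h(z)\big).
\]
Then $d$ is $1$-Lipschitz and $h/2\le d\le Ch$. Let $\hat g=d^{-2}g$, with balls $\hat B_\ell$ and measure $\hat V=d^{-4}dV$. The function $\log d$ is $1$-Lipschitz for $\hat g$, and $B_{h/10}(y)\subset\hat B_1(y)$.

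By Lemma \ref{sheets}, $\hat V$ is doubling on $\hat g$-balls of small universal radius. In a length space this extends to each fixed radius. Hence $\hat V(\hat B_\ell(y))$, and the values of $v$ on $\hat B_\ell(y)$, are comparable to $v(y)$ with constants depending only on $\ell$. The Vitali lemma now gives, for any measure $\varrho$,
\begin{equation}\label{vitali}
v(y)\le\varrho(\hat B_\ell(y))\ \text{ for all }y\in Y\quad\Longrightarrow\quad\hat V(Y)\le C(\ell)\varrho(M).
\end{equation}
If $Y$ is $1$-separated for $\hat g$, the same bound holds for $\sum_{y\in Y}v(y)$.

The set on which a given $z\in Z'$ realizes the minimum in $d$ is star-shaped about $z$, and these sets overlap in measure zero. So, up to a null set, $M$ is a disjoint union of minimizing segments issuing from $Z'$, along which $d$ grows at unit rate. We call these segments \emph{rays}. Let $J$ be the polar volume density, let $H=(\log J)'$ along the rays, and put
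\[
\phi=(d\cdot H-3)_+,\qquad \partial w=d\cdot\langle\N w,\N d\rangle .
\]

\begin{lemma}[cf.\ \cite{PW}]
There is a nonnegative Radon measure $\mm$ on $M\setminus Z'$ such that every Lipschitz $w\ge0$ vanishing near $Z'$ satisfies
\begin{align}
\int w\,d\mm&=\int(w\phi+\partial w)\,d\hat V,\label{flux}\\
\int w\big(\phi^4+\tfrac13\phi^5\big)\,d\hat V&\le C\int w\,d\lambda+\int\phi^4\,\partial w\,d\hat V.\label{pw}
\end{align}
In particular $\Delta d^{-2}=2(\mm-\phi\hat V)$ on $M\setminus Z'$.
\end{lemma}

\begin{proof}
Along a ray, $\partial$ is the derivative with respect to $\log d$, and in this parameter $\hat V$ has density $j=Jd^{-3}$. We have $\partial j\le\phi j$. Where $\phi>0$, the inequality $H'+H^2/3\le|\Rc|$ reads $\partial\phi\le d^2|\Rc|-\phi-\phi^2/3$. By Young's inequality,
\[
\partial(\phi^4j)\le\big(d^8|\Rc|^4-\phi^4-\tfrac13\phi^5\big)j .
\]
Integrate $\partial(wj)$ and $\partial(w\phi^4j)$ along the rays. The boundary terms vanish at the initial points and are nonnegative at the far ends. This gives \eqref{pw}, and shows that the right side of \eqref{flux} is a nonnegative functional of $w$.
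\end{proof}

\subsection{Necks}

\begin{defn}
A \emph{slab of level $k\in\mathbb Z$} is a component $S$ of $\{|\log d-k|<1\}$. It is an \emph{$\eps$-neck centered at $y\in S$} if $d(y)=e^k$ and $y$ lies in the image of a smooth map $\Psi:\mathbb A=\{e^{-4}\le|x|\le e^4\}\to M$ with
\[
\|e^{-2k}\Psi^*g-g_E\|_{W^{1,8}}\le\eps,\qquad\big|e^{-k}\,d\circ\Psi-|x|\big|\le\eps .
\]
\end{defn}

Let $\tau=\mm+\phi^4\hat V+\lambda$. Let $X_\theta$ be the set of $y$ such that $\hat B_L(y)$ meets $Z$ or $\tau(\hat B_L(y))>\theta v(y)$. The integer $L\ge10$ is fixed by the next lemma.

\begin{lemma}\label{neck}
For a universal $L$ and every $\eps>0$ there is $\theta(\eps)>0$ such that each $y\notin X_{\theta(\eps)}$ with $\log d(y)\in\mathbb Z$ is the center of an $\eps$-neck.
\end{lemma}

\begin{proof}
Take counterexamples with $\theta_i\to0$, scaled so that $d(y_i)=1$. Every sequence of points in $\hat B_{L-2}(y_i)$ has a standard development $\Psi$. By its multiplicity bound, the pullback of $\Delta d^{-2}$ has total variation tending to zero. So any subsequential limit $u$ of $d\circ\Psi_i$ is positive and $1$-Lipschitz, and $u^{-2}$ is harmonic. Lifting rays shows that $u$ decreases at unit rate along some curve from each point, so $|\N u|=1$. Thus $\Delta u=3/u$, and Bochner's formula gives $|\N^2u|^2=3/u^2$. This is the case of equality in the Cauchy--Schwarz inequality on $(\N u)^\perp$. Hence $\N^2u^2=2g_E$, and $u=|x-z|$ for some $z\in\mathbb R^4$.

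Apply this at $y_i$, pass to a subsequence, and translate so that $z=0$. Continue by standard developments along paths in $\mathbb A$. At each step every limit has the form $|x-z|$ and equals $|x|$ on an open set, so $d\circ\Psi_i\to|x|$ throughout. The image of a path of length at most $\ell(\mathbb A)$ therefore has universally bounded $\hat g$-length, and it stays in $\hat B_{L-2}(y_i)$ if $L$ is large. Lemma \ref{develop} gives a development over $\mathbb A$ with $d\circ\Psi_i\to|x|$, a contradiction.
\end{proof}

\begin{lemma}\label{degree}
There is a universal $\eps_0$ such that every $\eps$-neck $S$ of level $k$, with center $y$ and $\eps\le\eps_0$, has the following properties.
\begin{enumerate}
\item Its $\hat g$-diameter is at most $5$. There is an integer $N(S)\approx1/v(y)$ such that every Lipschitz function $\beta$ supported in $[-0.8,0.8]$ satisfies
\[
\int_S\beta(\log d-k)\,d\hat V=\frac{2\pi^2}{N(S)}\Big(\int_{\mathbb R}\beta+O_\beta(\eps)\Big).
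\]
\item Each set $S\cap\{|\log d-k\mp\frac12|\le0.3\}$ lies in a single slab $S^\pm$ of level $k\pm1$. The slab $S^-$ contains a point of $\hat B_2(y)$ with $d=e^{k-1}$.
\item If $S^\pm$ is also an $\eps_0$-neck, then $(S^\pm)^\mp=S$ and $N(S^\pm)=N(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $\{|\log d-k|<3\}$ the map $\Psi$ is a proper local diffeomorphism, so it is a finite covering of each component which it meets. Let $N$ be its degree over $S$. By connectedness,
\[
\{|\log|x||\le0.9\}\subset\Psi^{-1}(S)\subset\{|\log|x||\le1.1\}.
\]
This gives (1). Assertion (2) follows by considering the images of the connected shells $\{0.1\le\pm\log|x|\le1.5\}$, and it implies $(S^\pm)^\mp=S$.

Let $\Psi'$, of degree $N'$, be a neck map for $S$ or for $S^\pm$. The shell $\{|\log|x||\le1\}$ is simply connected, so on it $\Psi=\Psi'\circ f$ for a local isometry $f$. By \eqref{rigid}, $f$ is $C^1$-close to a Euclidean similarity, hence injective. Counting the preimages of a point of $S$ with $\log d=k\pm\frac12$ gives $N\le N'$. By symmetry $N=N'$. So $N(S)$ is well defined and (3) holds.
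\end{proof}

\subsection{Proof of the volume estimate}

\begin{proof}[Proof of Theorem \ref{vol}]
Scale so that $r=1$. Then $d\le C$ on $B_1(p)$. For large universal constants $R\ll A$ put
\[
U=\{\dist(p,\cdot)+200\,d<R\}\supset B_1(p),\qquad\MM=\lambda(B_A(p)).
\]
Note that
\begin{equation}\label{down}
y\in U,\quad d(y')\le\tfrac12d(y),\quad\dist(y,y')\le100\,d(y)\quad\Longrightarrow\quad y'\in U .
\end{equation}
The function $\min\{1,i(R-\dist(p,\cdot)-200d)_+\}$ is nonincreasing along rays. Multiplying $w$ by it and letting $i\to\infty$, we see that \eqref{flux} and \eqref{pw} hold, with the sign $\le$, when all integrals are taken over $U$.

Let $\zeta_0=\min\{1,(\dist_{\hat g}(\cdot,Z)-1)_+\}^5$. By \eqref{vitali} and the definition of $Z$, we have $\hat V(U\cap\{\zeta_0<1\})\le C\MM$. Since $|\partial\zeta_0|\le5\zeta_0^{4/5}$, \eqref{pw} and Young's inequality give
\begin{equation}\label{Q}
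\int_U\zeta_0\phi^4\,d\hat V\le C\MM .
\end{equation}

\emph{Step 1: removing the long necks.} Let $\theta_0=\theta(\eps_0)$. Take $\eps\le\eps_0$ and $\theta\le\min\{\eps,\theta_0,\theta(\eps)\}$, to be fixed at the end. Until then no constant depends on them. Set $L_1=2L+20$ and $m=L_1+2$.

Call a slab of level $k$ \emph{$\theta$-good} if it contains a point $y$ with $d(y)=e^k$ and $\hat B_{L+10}(y)\cap X_\theta=\emptyset$. Such a slab is an $\eps$-neck, and it is also $\theta_0$-good. By Lemma \ref{degree}, the finitely many $\theta_0$-good slabs fall into maximal sequences $S,S^+,S^{++},\dots$, which we call \emph{runs}. The degree has a constant value $N_\alpha$ on each run $\alpha$. Let $y_\alpha$ be a center of its lowest slab, and call $\alpha$ \emph{active} if $\hat B_{L_1}(y_\alpha)\subset U$.

A point $q$ of a run is within distance $60\,d(q)$ of all points in its lower slabs. So by \eqref{down}, if a slab at least $m$ levels above the bottom meets $U$, then the run is active, and all its slabs at least $m$ levels below that one lie in $U$. If $R$ is large, every run meeting $B_1(p)$ is active.

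In each run let $S_a$ and $S_b$ be the lowest and highest $\theta$-good slabs, of levels $a$ and $b$. If they exist and $b-a\ge m$, call $S_a,\dots,S_b$ the \emph{core} of the run. Fix a smooth even function $\chi\ge0$, supported in $[-0.7,0.7]$ and nonincreasing on $[0,\infty)$, with $\sum_k\chi(\cdot-k)=1$. For each core put
\[
\chi_\alpha=\sum_{k=a}^b1_{S_k}\,\chi(\log d-k).
\]
By Lemma \ref{degree}, $\chi_\alpha$ is locally constant except in $S_a$, where $\partial\chi_\alpha\ge0$, and in $S_b$, where $\partial\chi_\alpha\le0$. Define
\[
\zeta=\zeta_0-\sum_\alpha\chi_\alpha\in[0,1],\qquad G=\int_U\zeta\,d\mm<\infty,\qquad W=\sum_{\alpha\text{ active}}\frac1{N_\alpha}.
\]
The measure $\varrho=1_U\zeta\tau+1_{B_A(p)}\lambda$ has mass at most $C(G+\MM)$, by \eqref{Q}.

\emph{Step 2: $W\le C(G+\MM)$.} Let $\alpha$ be active, with lowest slab $S$. Since $S^-$ is not $\theta_0$-good, there is $y'\in X_{\theta_0}\cap\hat B_{L+12}(y_\alpha)$. The ball $\hat B_L(y')$ meets no $\theta_0$-good slab. So either $Z$ meets $\hat B_{L+2}(y')$, or else $\zeta=1$ on $\hat B_L(y')$ and $\tau(\hat B_L(y'))>\theta_0v(y')$. In both cases $v(y_\alpha)\le C\varrho(\hat B_{L_1}(y_\alpha))$. The points $y_\alpha$ are $1$-separated for $\hat g$, and \eqref{vitali} applies.

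\emph{Step 3: $\hat V(U\cap\{\zeta>0\})\le C\theta^{-1}(G+\MM)$.} Let $y\in U$ with $\zeta(y)>0$, and put $L_2=2L+m+20$. The points within a universal $\hat g$-distance of $Z$ contribute at most $C\MM$, so we may assume that $y$ is far from $Z$. Follow a segment realizing $d(y)$ towards $Z'$. By \eqref{down}, after a bounded $\hat g$-distance we reach a point $y'$ with $\log d(y')=k\in\mathbb Z$, such that $\hat B_{L_2}(y')\subset U$ and every run meeting this ball is active.

Suppose that a core meets $\hat B_{L_2}(y')$. Since $\chi_\alpha(y)<1$, while $\chi_\alpha=1$ at the centers of the slabs of the core, $y$ lies within bounded $\hat g$-distance of one of the two end slabs. Such points $y$ contribute at most $CW$.

Otherwise $\zeta=1$ on $\hat B_{L_2}(y')$. The slabs of levels $k,\dots,k-m$ along the segment cannot all be $\theta$-good, for then they would belong to a core. So some $y''\in X_\theta$ has $\hat B_L(y'')\subset\hat B_{L_2}(y')$, and $\theta v(y)\le C\varrho(\hat B_C(y))$. Now apply \eqref{vitali}.

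\emph{Step 4: conclusion.} If the top slab $S_b$ of a core misses $U$, then $\int_U\partial\chi_\alpha\,d\hat V\ge0$. If it meets $U$, then the run is active and $S_a\subset U$. Both end slabs are $\eps$-necks of the same degree, so
\[
\int_U\partial\chi_\alpha\,d\hat V\ge\int_M\partial\chi_\alpha\,d\hat V\ge-C\eps/N_\alpha .
\]
Now use \eqref{flux} on $U$ with $w=\zeta$. The inequality $\phi\le\theta^2+\theta^{-6}\phi^4$, together with \eqref{Q} and Steps 2 and 3, gives
\[
G\le\int_U\zeta\phi\,d\hat V+C\MM+C\eps W\le C(\theta+\eps)G+C\theta^{-6}\MM .
\]
Fix $\eps$ and $\theta$ so small that the first term on the right is absorbed. Then $G$, $W$ and $\hat V(U\cap\{\zeta>0\})$ are all at most $C\MM$.

Finally, $\Vol B_1(p)=\int_{B_1(p)}d^4\,d\hat V$. The part outside the cores is at most $C\MM$. Each core meeting $B_1(p)$ belongs to an active run and contributes at most $\sum_{k\le C}Ce^{4k}/N_\alpha\le C/N_\alpha$. The theorem follows.
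\end{proof}

\section{$\eps$-regularity for almost critical metrics}\label{ersec}

We prove Theorem \ref{er} with $|\grad\FF|$ replaced by any continuous function $\omega\ge0$ such that
\begin{equation}\label{ell}
|2\Delta\Rc-\N^2\scal|\le\omega+C_0|\Rm|^2,
\end{equation}
where $C_0$ is a fixed constant. By \eqref{grad} this includes the stated case.

\begin{lemma}\label{bochner}
There is $\eps_1>0$ such that, on any immersed ball of radius $a$, the inequality $\mathcal I:=\int_{\BB_a}(|\Rm|^2+a^4\omega^2)\le\eps_1$ implies $a^4\int_{\BB_{a/2}}|\Rm|^4\le C\mathcal I^2$.
\end{lemma}

\begin{proof}
We follow the three steps of \cite[\S5]{S2}. Let $a=1$, let $\chi$ be a cutoff function for $\BB_{1/2}$ in $\BB_1$, and set
\[
Y=\int\chi^2\big(\omega|\Rm|+|\Rm|^3\big)+|\N\chi|^2|\Rm|^2 .
\]
The tensor in \eqref{ell} has trace $\Delta\scal$. Pairing this trace with $\chi^2\scal$ gives $\int\chi^2|\N\scal|^2\le CY$. Pairing the tensor with $\chi^2\Rc$ then gives $\int\chi^2|\N\Rc|^2\le CY$. The Bianchi identities express $\Delta\Rm$ as a linear expression in $\N^2\Rc$ plus $\Rm*\Rm$, so $\int\chi^2|\N\Rm|^2\le CY$. By the Euclidean Sobolev inequality,
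\[
\|\chi\Rm\|_{L^4}^2\le CY\le C\mathcal I+C\eps_1^{1/2}\|\chi\Rm\|_{L^4}^2 ,
\]
and the last term is absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{er}]
We may assume that $M$ is not flat. At any point $y$ take an immersed ball of radius $h/2$ as in the definition of $h=h(y)$, and let $a=h/20$. Then $h^4\int_{\BB_{a/2}}|\Rm|^4\le C\mathcal I$, by Lemma \ref{bochner} if $\mathcal I\le\eps_1$, and by the definition of $h$ otherwise. The two multiplicity bounds of Lemma \ref{sheets}(1) turn this into
\[
\lambda(B_{h/300}(y))\le C\int_{B_{h/10}(y)}\big(|\Rm|^2+h^4\omega^2\big).
\]
Sum over a cover by the smaller balls for which the larger balls have bounded overlap. Theorem \ref{vol} gives
\[
\Vol B_\rho(p)\le C\rho^4\int_{B_{C\rho}(p)}\big(|\Rm|^2+\rho^4\omega^2\big)\qquad\text{for }\rho\ge h(p).
\]
Take $\rho=K'r$, with $K'$ a large multiple of $K$. For large $A$ and small $\eps$ this inequality contradicts the hypothesis, so $h(p)>K'r$. By Lemma \ref{sheets}, $\mathcal I\le C(K)\eps$ on an immersed ball of radius $K'r/10$ at $p$. Lemmas \ref{bochner} and \ref{harm} finish the proof.
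\end{proof}

\section{Local smoothing property}\label{smoothsec}

In this section $(M^4,g_t)$ is either a solution to the $L^2$ flow or the product of a three-dimensional solution with a fixed circle. Write $E=-\partial_tg$. In both cases Lemma \ref{shi} applies, and \eqref{ell} holds with $\omega=|E|$.

\begin{lemma}\label{interior}
Given $\eta>0$ there is $\eps>0$ with the following property. Suppose that $\Phi:\BB_1\to M$ is an immersed ball for each $g_t$, $t\in[-1,0]$, and that $\int_{\BB_1}|\Rm|^2\le\eps$ at these times. Then at the point $(0,0)$,
\[
f_3\le\eta,\qquad|E|\le C\Big(\int_{-1}^0\int_{\BB_1}|E|^2\Big)^{1/4}.
\]
\end{lemma}

\begin{proof}
Suppose $f_3\le4r^{-2}$ on a cylinder $\BB_r(z)\times[t-r^4,t]$ in $\BB_1\times[-1,0]$. Its image contains $P_{r/2}(\Phi(z),t)$, so Lemma \ref{shi} bounds all derivatives of curvature near $(z,t)$ at scale $r$. Interpolating with the scale invariant $L^2$ bound gives $r^2f_3(z,t)=o(1)$ as $\eps\to0$.

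Let $\rho=\min\{\frac34-|z|,(t+\frac34)^{1/4}\}$, and maximize $\rho^2f_3$ over $\overline{\BB_{3/4}}\times[-\frac34,0]$. If the maximum exceeded $4$, the first paragraph would apply at the maximum point with $r=f_3^{-1/2}$, which is absurd. So $f_3\le4\rho^{-2}$, and the first paragraph now gives $f_3(0,0)\le\eta$.

The injectivity radius of $\Phi^*g_0$ at the origin is bounded below \cite{CGT}. In normal coordinates all space and time derivatives of $E$ are bounded on a fixed cylinder. The second estimate is then the Gagliardo--Nirenberg inequality.
\end{proof}

We first propagate control forward from a time at which the flow is slow.

\begin{prop}\label{forward}
Given $\eta>0$ there are $\eps,A>0$ with the following property. Let $g_t$ be defined on $[0,t_1]$, $0<t_1\le1$, and let $\mu=\VV(x,0,1)$. Suppose that for all $t\in[0,t_1]$,
\[
\int_{B_A(x,t)}|\Rm|^2\le\eps\mu,\qquad\int_0^t\int_{B_A(x,s)}|E|^2\,dV\,ds\le\eps\mu t .
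\]
Then $f_3(\cdot,t)\le\eta t^{-1/2}$ on $B_{1/100}(x,t)$ for $0<t\le t_1$.
\end{prop}

\begin{proof}
Letting $t\to0$ gives $\int_{B_A(x,0)}|E|^2\le\eps\mu$. For $y\in B_1(x,0)$ we have $\VV(y,0,2)\ge\mu/16$. By Theorem \ref{er} and Lemma \ref{sheets} there is a map
\begin{equation}\label{initial}
\Phi:\BB_2\to M,\qquad\Phi(0)=y,\qquad\tfrac12g_E\le\Phi^*g_0\le2g_E,
\end{equation}
which is at most $C/\mu$-to-one. In particular $\mu\le C$. Let $C_1$ and $K$ be large universal constants, chosen below before $\eps$ and $A$. Put $N=C_1/\mu$ and $w(y,t)=1-\dist_{g_t}(x,y)$.

A \emph{box} of radius $r$ at $(y,t)$ is an at most $N$-to-one map $\Phi:\BB_r\to M$ with $\Phi(0)=y$ such that
\[
\tfrac14g_E\le\Phi^*g_s\le4g_E,\qquad\Phi(\BB_r)\subset B_3(x,s)\qquad\text{for }\max\{0,t-r^4\}\le s\le t .
\]
It is \emph{strict} if this holds with $\frac13,3,B_2$ in place of $\frac14,4,B_3$.

\emph{Claim.} If every $(y,t)$ with $t\le t'$ and $w>0$ has a box of radius $w/20$, then each such point has a strict box of radius $w/10$.

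The hypothesis of the claim holds for $t'=0$ by \eqref{initial}. The solution is smooth on a compact set, so points with very small $w$ always have embedded boxes. The conclusion for $t'$ therefore implies the hypothesis for a later time, with an increment independent of $t'$. So the claim gives a box of radius $\frac1{10}$ at every $(x,t)$. The proposition follows by applying Lemma \ref{interior} to the balls of radius $t^{1/4}/20$ centered in $\BB_{1/50}$, on which the energy is at most $CN\eps\mu\le C\eps$.

To prove the claim, apply Lemma \ref{interior} in the given boxes at the scale $r=\min\{w/20,t^{1/4}\}$. The spacetime integral of $|E|^2$ is scale invariant, and it is at most $C\eps t$ on the box. So where $w>0$ and $0<t\le t'$,
\[
|E|\le C(\eps t)^{1/4}r^{-4}\le C\eps^{1/4}\big(w^{-4}+t^{-3/4}\big).
\]
Along a minimizing geodesic from $y$ to $x$ the function $w$ grows at unit rate. Integrating over it gives, for almost every $t$,
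\[
|\partial_tw|\le C\eps^{1/4}\big(w^{-3}+t^{-3/4}\big).
\]
Fix $(y,t)$, and let $w_0=w(y,t)>0$ and $I_0=[t-(2Kw_0)^4,t]\cap[0,t]$. For small $\eps$ these two estimates have the following consequence. If a point has $w\ge w_0/2$ at one time in $I_0$, then over $I_0$ its value of $w$ varies by at most $w_0/100$, and the metric there varies by a factor of at most $1.1$. It therefore suffices to find one time $s\in I_0$ and an at most $N$-to-one map $\Phi:\BB_{w_0/10}\to M$ with $\Phi(0)=y$ and $\frac12g_E\le\Phi^*g_s\le2g_E$.

If $0\in I_0$ we use \eqref{initial}. Otherwise $2Kw_0<1$, and there is $s\in I_0$ with $w_0^4\int_{B_A(x,s)}|E|^2\le\eps\mu$. The box at $(y,s)$ shows that $\VV(y,s,w_0)\ge c/N$. Theorem \ref{er} then gives $\Phi$ on $\BB_{20Kw_0}$ with the required metric bounds. To bound its multiplicity, take the point $y'$ with $w(y',s)=Kw_0$ on a minimizing $g_s$-geodesic from $y$ to $x$. The box at $(y',s)$ shows that $\VV(y,s,2Kw_0)\ge c/N$. By Lemma \ref{sheets}, the multiplicity of $\Phi$ on $\BB_{w_0/10}$ is at most $C\max\{1,K^{-1/2}N\}$, with $C$ independent of $K$ and $C_1$. This is at most $N$ when $K$ and $C_1$ are large.
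\end{proof}

\begin{proof}[Proof of Theorem \ref{pseudo}]
If $n=3$, take the product with a circle of length $r$. By Bishop--Gromov comparison this preserves \eqref{small} up to a universal factor. So we may work in dimension four, with $r=1$. Let $\mu$ be a small universal multiple of $\VV(x,t_0,1)$. Then $\mu$ is universally small, and $\VV(x,t_0,\rho)\ge\mu$ for all $\rho\le1$. We need two observations.

(a) If $f_3\le\rho^{-2}$ on $P_\rho(x,t)$, then $\VV(x,s,\rho)\ge c\VV(x,t,\rho)$ for $s\in[t-\rho^4,t]$. Indeed $|E|\le C\rho^{-4}$ there, so the set $B_{c\rho}(x,t)$ stays inside $B_\rho(x,s)$ and keeps a comparable volume.

(b) Fix $b,c_1\in(0,1)$, and let $\eps$ be small and $A$ large in terms of them. Suppose $\rho\le1$ and $\VV(x,s,\rho)\ge c_1\mu$ on an interval $[s_0,s_0+(b\rho)^4]\subset I$. Then $f_3\le\frac14\rho^{-2}$ on $B_{2\rho}(x,t)$ for all $t\in I$ with $s_0+\frac12(b\rho)^4\le t\le s_0+3\rho^4$.

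To prove (b), use the weak type Hardy--Littlewood maximal inequality to choose $s$ in the first quarter of the interval such that
\[
\int_s^t\int_{B_A(x,\cdot)}|E|^2\le C\eps\mu\,(b\rho)^{-4}(t-s)\qquad\text{for all later }t\in I .
\]
Then apply Proposition \ref{forward} from time $s$, at the scale $200\rho$, with $\eta=b^2/8$.

Call $t\le t_0$ \emph{bad} if $\rho=\bar\sigma_3(x,t)$ satisfies $t-2\rho^4\ge t_0-2$ and $\VV(x,t,\rho)\ge\mu$. Suppose $t$ is bad, and let $t'=t-\rho^4$. By (a), Bishop--Gromov comparison, and Lemma \ref{sheets}(2) for the exponential map,
\[
\VV(x,t',\rho')\ge c\min\{1,b^{-1/2}\mu\}\ge\mu\qquad\text{for all }\rho'\le b\rho,
\]
where $b\le\frac12$ is now fixed as a small universal constant. If $\bar\sigma_3(x,t')>b\rho$, then (a) verifies the hypothesis of (b) on $[t'-(b\rho)^4,t']$, and (b) gives $\bar\sigma_3(x,t)>\rho$, which is false. Hence $\bar\sigma_3(x,t')\le b\rho$, and $t'$ is bad.

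If $t_0$ were bad, iteration would give times in $[t_0-\frac{16}{15},t_0]$ along which $\bar\sigma_3(x,\cdot)\to0$, contradicting smoothness. So $t_0$ is not bad, and $\bar\sigma_3(x,t_0)>1$. Now (a) and (b), with $\rho=1$ and $s_0=t_0-1$, complete the proof.
\end{proof}

\section{Thick-thin decomposition}\label{ttsec}

Let $x$ be a point where the curvature is unbounded, and put $D(t)=\int_M|\grad\FF(g_t)|^2$. By \eqref{grad}, $\int_0^TD\le\FF(g_0)$, so $\int_t^TD\to0$ as $t\to T$. Let
\[
\rho(t)=\min\{\sigma_3(x,t),(T-t)^{1/4}\}.
\]
The conclusion of Theorem \ref{pseudo} is false for $t_0=t$ and $r=\rho(t)$: it would give either $\sigma_3\ge2\sigma_3$, or a curvature bound at $x$ up to time $T$. Therefore, whenever $2\rho^4\le t$,
\begin{equation}\label{key}
\eps\,\rho^{-4}\Vol B_\rho(x,t)\le\sup_{s\ge t-2\rho^4}\int_{B_{A\rho}(x,s)}|\Rm|^2+\int_{t-2\rho^4}^TD .
\end{equation}
Also $\nu_3(x,t)\le C\rho^{-n}\Vol B_\rho(x,t)$, by Bishop--Gromov comparison.

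\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
Define $\Theta(x)$ as in the corollary, also when $T=\infty$. By \eqref{key}, $\limsup\nu_3(x,t_i)\le C\Theta(x)$ for every sequence $t_i\to T$ with $\rho(t_i)\to0$. This covers all sequences with $|\Rm|(x,t_i)\to\infty$, and all sequences $t_i\to T$ if $T<\infty$.

Now let $T<\infty$, and put
\[
e_r=\sup_{s\ge T-r^4}\int_{B_{Ar}(x,s)}|\Rm|^2,\qquad\delta_r=\int_{T-r^4}^TD,\qquad D^*(s)=\sup_{s<t<T}\frac1{t-s}\int_s^tD .
\]
For $s\in[T-r^4,T)$, Proposition \ref{forward} cannot apply at scale $r$ on all the intervals $[s,t_1]$, $t_1<T$, because the curvature at $x$ is unbounded. This gives the first of the inequalities
\[
\VV(x,s,r)\le C\big(e_r+r^4D^*(s)\big),\qquad\VV(x,s,r)\le C\big(1+e_r+r^4D(s)\big).
\]
The second follows from Theorem \ref{er} and Lemma \ref{sheets}(1). By the maximal inequality, the set of $s$ with $r^4D^*(s)>\delta_r^{1/2}$ has measure at most $C\delta_r^{1/2}r^4$. Using the second inequality on this set and the first elsewhere, we get
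\[
\frac1{r^8}\int_{T-r^4}^T\Vol B_r(x,s)\,ds\le C\big(e_r+\delta_r^{1/2}+\delta_r\big).
\]
Letting $r\to0$ proves the corollary. If alternative (1) of Theorem \ref{main} fails, then $\Theta(x)<c\mu$, and the estimates above give alternative (2) once $Cc<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
For $t\ge2T/3$ we have $2\rho^4\le t$, so \eqref{key} gives $\Vol B_\rho(x,t)\le C\FF(g_0)\rho^4$. This yields the bound on $\nu_3$. The volume comparison \cite[Theorem 1.1]{PW}, with $n=3$ and $p=2$, implies that for $R\ge\rho$,
\[
\big(R^{-3}\Vol B_R\big)^{1/4}\le\big(\rho^{-3}\Vol B_\rho\big)^{1/4}+C\Big(R\int_M|\Rc|^2\Big)^{1/4}.
\]
The second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
If the inequality fails, then along a subsequence $\nu_3(x,t_i)\to\mu>0$ and $\int_{B_r(x,t_i)}|\Rm|^2\le c_2\mu$, where $c_2$ is a universal constant which we may take as small as we like. Let $2c_3$ be the constant in Lemma \ref{sheets}(2). The left side of \eqref{small} is at most $2\eps_*$. We choose $\eps_*$ so that \eqref{small} holds for every ball of volume ratio at least $c_3$.

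We first show that $\sigma_3(x,t_i)^4\le T-t_i$ for large $i$. If not, Lemma \ref{sheets}(2) gives $\VV(x,t_i,b_i)\ge2c_3$ along a subsequence, where $b_i=b(T-t_i)^{1/4}$ and $b=b(\mu)>0$. By Theorem \ref{pseudo}, $\sigma_3(x,\cdot)\ge2b_i$ for a time $b_i^4$. During this time $|E|\le Cb_i^{-4}$ and $|\N E|\le Cb_i^{-5}$ on $B_{2b_i}(x,t)$, and this ball stays noncollapsed. Since $\int_{t_i}^TD\to0$, interpolation shows that the time integral of $\sup_{B_{3b_i/2}(x,t)}|E|$ tends to zero. So $\VV(x,t,b_i)$ decreases by at most $o(1)$, and the theorem can be applied again. After at most $b^{-4}+1$ steps we obtain a curvature bound at $x$ up to time $T$, a contradiction.

Rescale so that $\sigma_3(x,t_i)=1$. Then $\|E\|_{L^2}\to0$ at time $t_i$. Theorem \ref{er} gives immersed balls $\Phi_i$ of radius $1000$ at $x$, and $\int_{\BB_{100}}|\Rm|^2\le Cc_2$ by Lemma \ref{sheets}(1). For $y\in\Phi_i(\BB_{10})$, Lemma \ref{sheets}(2) gives $\VV(y,t_i,a)\ge c_3$ for all $a\le b'$, where $b'=b'(\mu)>0$. Hence $\bar\sigma_3(y,t_i)>b'$, since otherwise Theorem \ref{pseudo} would apply with radius $\bar\sigma_3(y,t_i)$.

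By Lemma \ref{shi}, the pulled back metrics on $\BB_{10}$ subconverge locally, in the smooth Cheeger--Gromov sense, to a critical metric. The limit has a universal Sobolev constant and energy at most $Cc_2$. If $c_2$ is small, Lemma \ref{critical} gives $f_3\le\frac14$ on $\Phi_i(\BB_4)\supset B_2(x,t_i)$ for large $i$. This contradicts $\sigma_3(x,t_i)=1$.

Finally, sequences $t_i$ as in the statement exist because $D$ is integrable. The bound on the number of points follows by summing the inequality over disjoint balls at the times $t_i$.
\end{proof}

\end{document}
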